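# Gapless Gaussian approximation in a 2+1 flavor quark-meson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local Gaussian approximation of the extended Polyakov quark-meson model develops a negative pion mass squared at small chemical potential. It is shown that the usual remedy, a variational resummation with constant masses, cannot satisfy the pion and kaon Ward identities together in the linear sigma model. A momentum-ordered resummation is constructed that has neither defect. It derives from a single functional, reproduces the local approximation at first order in the fluctuations, obeys the Ward identities of the pseudoscalar octet, and keeps all meson energies positive. An equilibrium solution is proved to exist at every temperature, chemical potential and nonzero pion mass when pions are included, and under explicit conditions when the whole octet is included. The effect of pions on the transition and the exponent at the critical endpoint are derived analytically.

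## 1. Introduction

Chiral effective models describe regions of the QCD phase diagram that lattice simulations cannot reach. Their mean-field solution omits the light mesons, which dominate the pressure at low temperature. Kovács, Szép, Kovács and Wolf [1] added thermal pions to the 2+1 flavor extended Polyakov quark-meson (ePQM) model [2,3] in a local Gaussian approximation. They found that $M_\pi^2$ turns negative at small chemical potential and left the solution of this problem open. The lowering of the transition temperature was therefore studied with a pion about 2.5 times too heavy. At the critical endpoint (CEP) they found $\delta=3$ numerically.

The known self-consistent alternatives have their own limitations. Hartree-type schemes [4,5] are thermodynamically consistent, but their masses violate the Goldstone theorem. External propagators restore the theorem [6], but these are not the propagators in the loops. The large-$N$ limit [7] and the gapless Hartree–Fock scheme [8] have both properties for the $O(N)$ model, which has one species of Goldstone boson. For three flavors, a large-$n$ treatment with constant pion and kaon masses was given in [9]. The most recent approach, the symmetry-improved 2PI formalism [10,11], imposes the Ward identities as constraints, and its pressure then depends on a prescription [11].

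In this work we identify the obstruction that appears with two nondegenerate species and remove it by ordering the fluctuations in momentum. To our knowledge, the result is the first Gaussian approximation for 2+1 flavors that is both variational and gapless for pions and kaons. The ordering idea comes from the renormalization group [12], whose solution by characteristics at large $N$ [13] and Hamilton–Jacobi form [14] are known. Complete renormalization group flows [15] contain more fluctuations, but require the numerical solution of a partial differential equation. Here four ordinary differential equations suffice, and positivity and existence can be proved.

## 2. Ward identities at mean field and in local approximations

We write the mean-field grand potential as
$$\Omega_{\rm MF}=V(q)-h\cdot\phi,\qquad q=(u,v)=(\phi_N^2,\phi_S^2),$$
where $h\cdot\phi=h_N\phi_N+h_S\phi_S$ and $h_N,h_S>0$. The chirally symmetric part $V$ depends on $T$ and on the common quark chemical potential $\mu_q$. It contains the tree-level, quark-loop and Polyakov-loop terms, with the Polyakov-loop variables eliminated by their mean-field equations.

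Let $\Phi$ be the meson matrix and $X$ a chiral generator. Invariance of $V$ implies $V''X\Phi=XV'$. We project this on $X\Phi$ at $\Phi\propto{\rm diag}(\phi_N/\sqrt2,\phi_N/\sqrt2,\phi_S)$. The axial generators $\lambda_1,\lambda_4,\lambda_8$ give the curvature masses
$$M_b^2=D_bV,\qquad D_b=2a_b\cdot\nabla_q,\qquad a_b=Z_b^2\,(1-w_b,\;w_b),\tag{1}$$
$$w_\pi=0,\qquad w_K=\frac{\sqrt2\phi_S}{\phi_N+\sqrt2\phi_S},\qquad w_\eta=\frac{4v}{u+4v}.\tag{2}$$
The multiplicities are $n_\pi=3$, $n_K=4$ and $n_\eta=1$. Here $\eta$ is the direction generated by $\lambda_8$, which is the physical state when the anomaly decouples the $\eta'$. The factors $Z_b(q;T,\mu_q)$ come from the mixing with the axial vectors [2]. In the ordinary Polyakov quark-meson (PQM) model $Z_b=1$.

The mean-field equations turn (1) into the Ward identities
$$M_b^2=a_b\cdot p_h,\qquad p_h=(h_N/\phi_N,\;h_S/\phi_S).\tag{3}$$
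In particular $M_\pi^2=Z_\pi^2h_N/\phi_N$ and $M_K^2=Z_K^2(h_N+\sqrt2h_S)/(\phi_N+\sqrt2\phi_S)$. We call an approximation *gapless* if the zero-momentum masses in its loops satisfy (3).

As in [1], we keep only the thermal meson fluctuations. Define
$$\ell(z)=T\log\big(1-e^{-\sqrt z/T}\big),\qquad J(M^2)=\int\!\frac{d^3k}{(2\pi)^3}\,\ell(k^2+M^2),$$
and the tadpoles $G_b=2J'(M_b^2)$. The potential of [1] is
$$\Omega_{\rm MF}+\sum_b n_bJ(D_bV).\tag{4}$$
With pions only, its field equation reads
$$M_\pi^2=\frac{Z_\pi^2}{\phi_N}\Big(h_N-\frac32G_\pi\frac{\partial M_\pi^2}{\partial\phi_N}\Big).$$
The second term violates (3), and it overcomes the first when $h_N$ is small.

One might try to repair this with a *local variational scheme*, that is, with a functional
$$W(q,G)-h\cdot\phi+\sum_bn_b\Gamma(G_b),\qquad \Gamma(G)=\sup_{M^2\ge0}\big[J(M^2)-\tfrac12M^2G\big],$$
where $W$ is smooth and $W(q,0)=V(q)$. With thermal tadpoles, the schemes of [4,5,7,8] have this form. Stationarity gives $M_b^2=(2/n_b)\,\partial W/\partial G_b$ and $2\nabla_qW=p_h$. Hence (3) requires that
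$$A_b\equiv\frac2{n_b}\frac{\partial W}{\partial G_b}-D_bW\tag{5}$$
vanish on the solutions.

**Statement 1.** *Let $W$ and $Z_b$ be independent of $T$, as in the purely mesonic model. Let $0<D_\pi V<D_KV$ on an open set of condensates, and let all other included mesons be heavier than the kaon. Suppose that, for each $q$ in this set, the pion and kaon Ward identities hold at all small $T$ on the branch with $G\to0$ as $T\to0$. Then $[D_\pi,D_K]V=0$. For $Z_b=1$ this is impossible, whatever $W$ is.*

*Proof.* Fix $q$. The limit $T\to0$ gives $A_b(q,0)=0$, that is,
$$\partial W/\partial G_b\big|_{G=0}=\tfrac12n_bD_bV,\qquad b=\pi,K.\tag{6}$$
The thermal mass shifts are exponentially small, so $G_b\simeq{\rm const}\cdot T^{3/2}e^{-M_b/T}$ with the vacuum masses $M_b$.

If $iM_\pi\ge M_K$, then $i\ge2$ and $G_\pi^i=o(G_K)$. In the case of equality this follows from the powers of $T$. The Taylor expansion of (5) is therefore
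$$0=A_b=\sum_{1\le i<M_K/M_\pi}\alpha_iG_\pi^i+\beta G_K+o(G_K).$$
The displayed monomials have distinct exponential rates, so all $\alpha_i$ and $\beta$ vanish. We use $\beta=0$ for $b=\pi$ and $\alpha_1=0$ for $b=K$. Together with (6), they give
$$\frac{\partial^2W}{\partial G_\pi\partial G_K}\Big|_{G=0}=\frac{n_\pi n_K}4D_\pi D_KV=\frac{n_\pi n_K}4D_KD_\pi V.$$
For $Z_b=1$, however, Eqs. (1) and (2) give
$$[D_\pi,D_K]V=-\frac{M_K^2-M_\pi^2}{\phi_N(\phi_N+\sqrt2\phi_S)}\neq0.\qquad\square$$

## 3. Momentum-ordered Gaussian approximation

Since the $D_b$ do not commute, the order in which they act must be specified. We order them by momentum.

Choose any subset of $\{\pi,K,\eta\}$ and let $N=\sum_bn_b$. Let $g_b(k)\,dk\ge0$ be the thermal variance of the field $b$ in a momentum shell, with $g_b$ integrable. We define
$$q'(k)=\sum_bn_bg_b(k)\,a_b(q(k)),\qquad q(0)=(\phi_N^2,\phi_S^2),\qquad W[\phi,g]=V(q(\infty)).\tag{7}$$
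The grand potential $\Omega$ is the minimum, over $\phi_N,\phi_S>0$ and over $g$, of
$$F=W[\phi,g]-h\cdot\phi+\sum_bn_b\int_0^\infty\!dk\,\gamma_k(g_b(k)),\tag{8}$$
$$\gamma_k(g)=\sup_{z>0}\Big[\frac{k^2}{2\pi^2}\ell(z)-\frac{z-k^2}2\,g\Big].$$
The function $\gamma_k$ is convex, with $\gamma_k(0)=0$ and $\gamma_k\ge k^2\ell(k^2)/2\pi^2$.

To first order in $g$ one has $W=V+\frac12\sum_bn_bD_bV\int g_b\,dk$. With this truncation, the minimization over $g$ returns exactly the potential (4) of Ref. [1]. At $T=0$ the scheme reduces to mean field, so the vacuum parameterization is unchanged.

We make the following assumptions on the model.

- $V$ is smooth for $u,v>0$ and continuous up to the boundary. The derivatives $\partial_uV$ and $\partial_vV$ are bounded from above on bounded sets, as they are for the usual sign of the anomaly term.
- $\Omega_{\rm MF}\to\infty$ as $|\phi|\to\infty$. The large-field instability of the renormalized quark loop must therefore be cut off, as in any global minimization.
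- The $Z_b$ are smooth for $u,v>0$ and lie between positive constants $Z_-$ and $Z_+$. The factor $Z_\pi$ is $C^1$ in $q$ up to the boundary.

To vary $W$, introduce $p(k)=(x,y)=2\,\partial W/\partial q(k)$. Linearizing (7) gives
$$p'=-\sum_bn_bg_b\nabla_q(a_b\cdot p),\qquad p(\infty)=2\nabla V(q(\infty)),\tag{9}$$
$$\delta W=\tfrac12\,p(0)\cdot\delta q(0)+\tfrac12\sum_bn_b\int_0^\infty\!dk\,M_b^2(k)\,\delta g_b(k),\qquad M_b^2(k)\equiv a_b(q(k))\cdot p(k).$$
The gradient in (9) is taken at fixed $p$.

The last term of (8) is convex. At a minimum, $g_b(k)$ therefore minimizes $\frac12M_b^2g+\gamma_k(g)$ for almost every $k$. With $E_b^2=k^2+M_b^2(k)$, the stationarity conditions are
$$g_b=\frac{k^2}{\pi^2}\ell'(E_b^2)=\frac{k^2}{2\pi^2}\frac1{E_b\,(e^{E_b/T}-1)},\qquad p(0)=p_h.\tag{10}$$
The second condition implies $M_b^2(0)=a_b\cdot p_h$. **The approximation is thus gapless for every included meson.** Statement 1 is evaded because the masses depend on $k$.

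In practice, one chooses $(\phi_N,\phi_S)$ and integrates (7), (9) and (10) upward from $k=0$. The two components of the terminal condition in (9) are the field equations. The next statement shows that this integration never meets a tachyon.

**Statement 2.** *Let $T>0$, $u(0),v(0)>0$ and $M_b^2(0)\ge M_0^2>0$ for all $b$. Then the differential equations (7) and (9), with $g_b$ given by (10), have a unique solution for all $k\ge0$, and $q$ and $p$ have finite limits. With $\omega=\sqrt{k^2+M_0^2}$,*
$$1-e^{-E_b(k)/T}\ge\big(1-e^{-\omega/T}\big)^N,\qquad \sum_bn_b\int_0^\infty g_b\,dk\le\frac{NT^2}{12}.\tag{11}$$

*Proof.* Equations (7) and (9) give
$$\frac{dM_b^2}{dk}=\sum_cn_cg_c\,\kappa_{bc},\qquad\kappa_{bc}=p\cdot\big[(a_c\cdot\nabla)a_b-(a_b\cdot\nabla)a_c\big]=-\kappa_{cb}.\tag{12}$$
Consider $L(k)=\sum_bn_b\ell(E_b^2)$. Since $g_c\propto\ell'(E_c^2)$, the terms containing $\kappa_{bc}$ cancel in its derivative by antisymmetry, and
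$$L'=2k\sum_bn_b\ell'(E_b^2)\ge0.\tag{13}$$

The function $\ell'(z)=\sum_{j\ge1}e^{-j\sqrt z/T}/(2\sqrt z)$ is a sum of log-convex functions and is therefore log-convex. Hence $d\ell'/d\ell=(\log\ell')'$ increases with $z$, so $\ell'$ is a convex function of $\ell$.

Define $\bar z(k)$ by $N\ell(\bar z)=L$. Jensen's inequality applied to (13) gives $N\ell'(\bar z)\,\bar z'\ge2kN\ell'(\bar z)$. Since $\bar z(0)\ge M_0^2$, it follows that $\bar z\ge\omega^2$. Every term of $L$ is negative, so
$$\ell(E_b^2)\ge L\ge N\ell(\omega^2).$$
This is the first bound in (11).

It keeps $E_b$ away from zero, and by Bernoulli's inequality it gives $E_b\ge\omega-T\log N$. Thus $g_b\le{\rm const}\cdot k^2e^{-k/T}$. The components of $a_b$ are nonnegative and bounded, so $q$ stays in a compact subset of $u,v>0$. Equation (9) is then linear in $p$ with integrable coefficients. This proves global existence and convergence.

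Finally, $\sum_bn_bg_b=kL'/2\pi^2$. Integration by parts with $N\ell(k^2)\le L<0$ bounds its integral by $-\frac N{2\pi^2}\int_0^\infty\ell(k^2)\,dk=NT^2/12$. $\square$

For $Z_b=1$ more can be said. Equation (9) becomes
$$x'=-(y-x)\sum_bn_bg_b\,\partial_uw_b,\qquad y'=-(y-x)\sum_bn_bg_b\,\partial_vw_b,\tag{14}$$
with $\partial_uw_b\le0\le\partial_vw_b$. Hence $y-x$ keeps its sign, and the interval between $x$ and $y$ shrinks as $k$ grows. On a solution, every $M_b^2(k)$ lies between $h_N/\phi_N$ and $h_S/\phi_S$.

It remains to show that the field equations can be solved. Define the compact set
$$B=\Big\{q:\ \Omega_{\rm MF}(q)\le\min\Omega_{\rm MF}+N\pi^2T^4/90\Big\}.$$

**Statement 3.** *Let $T>0$, $h_N,h_S>0$, and let $\mu_q$ be arbitrary. Suppose that one of the following holds.*

*(a) Only the pions are included, with arbitrary $Z_\pi$.*

*(b) The whole octet is included with $Z_b=1$. On $B$, $\partial_vV\ge\partial_uV$ where $u\le2v$, and $\partial_vV\le\partial_uV$ where $u\ge2v$.*

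*(c) The included modes and the $Z_b$ are arbitrary, and $u,v>Z_+^2NT^2/12$ on $B$.*

*Then $F$ attains its minimum at positive condensates. The minimizer solves (7), (9) and (10), and*
$$\min\Omega_{\rm MF}-N\pi^2T^4/90\le\Omega\le\min\Omega_{\rm MF}.$$

Case (a) is the setting of [1]. Condition (b) says that the mean-field masses $M_K$ and $M_\pi$ are ordered like the constituent quark masses $m_s=g_F\phi_S/\sqrt2$ and $m_l=g_F\phi_N/2$.

In the PQM model [16], the terms of $V$ that do not depend on $u+v$ alone are
$$\frac{\lambda_2}8(u^2+2v^2)-\frac{c\,u\sqrt v}{2\sqrt2}+2f(m_l^2)+f(m_s^2),$$
where $f$ is the quark loop of one flavor. They give
$$\partial_vV-\partial_uV=\frac{2v-u}4\Big[\lambda_2+\frac c{\sqrt{2v}}+\frac{g_F^4}2f''(\tilde m^2)\Big],$$
with $\tilde m$ between $m_l$ and $m_s$. Thus (b) holds whenever $c\ge0$ and $\lambda_2+g_F^4f''/2\ge0$ for the quark masses covered by $B$.

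*Proof.* At $g=0$ one has $F=\Omega_{\rm MF}$. Both components of $q(k)$ are nondecreasing, so the lower bound on $\gamma_k$ gives
$$F\ge\Omega_{\rm MF}(q(\infty))-N\pi^2T^4/90.\tag{15}$$
This proves the bounds on $\Omega$. The mean-field minimum has $u,v>0$, because $-h\cdot\phi$ has slope $-\infty$ in $u$ and $v$ at the boundary.

*Restricted problem.* In any fixed units, impose $\phi_N,\phi_S\ge1/R$. Also impose $0\le g_b\le Rk^2/\pi^2$ for $k\le R$, and $g_b=0$ for $k>R$.

A minimizer of this problem exists. By (15), $\phi$ is bounded along a minimizing sequence. Along a subsequence $\phi$ converges and the $g_b$ converge weakly. Then $q(k)$ converges uniformly, since (7) is linear in $g$. The convex integral in (8) is weakly lower semicontinuous.

For large $R$ the mean-field minimum is admissible, so $q(\infty)\in B$ by (15). Variation of $\phi$ gives
$$x(0)\ge h_N/\phi_N,\qquad y(0)\ge h_S/\phi_S,\tag{16}$$
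with equality where the constraint is inactive. As $B$ is bounded, $M_b^2(0)\ge M_0^2$ for some $M_0>0$ independent of $R$.

*The upper bound on $g_b$ is inactive.* Define $z_R$ by $\ell'(z_R)=R$. Let $\ell_R$ equal $\ell$ for $z\ge z_R$, continued linearly to all $z<z_R$. Variation of $g$ gives $g_b=k^2\ell_R'(E_b^2)/\pi^2$ for $k\le R$.

The cancellation leading to (13) holds equally for $\ell_R$, and $\ell_R<0$. Hence $\ell_R(E_b^2)\ge N\ell(M_0^2)$ once $z_R<M_0^2$. Since $\ell(z_R)\to-\infty$ as $R\to\infty$, we have $E_b^2>z_R$ for large $R$. Statement 2 therefore applies on $[0,R]$.

*The condensates are bounded below uniformly in $R$.* Let $C>0$ be an upper bound for $2\partial_uV$ and $2\partial_vV$ on $B$, so that $x(\infty),y(\infty)\le C$.

In case (a), $x'=-3g_\pi x\,\partial_uZ_\pi^2$ and $y'=-3g_\pi x\,\partial_vZ_\pi^2$. By (11), $x$ stays within a fixed factor of $x(\infty)$, and $y$ changes by a bounded amount. So $x(0)$ and $y(0)$ are bounded above, and (16) gives the claim.

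In case (c), Eqs. (7) and (11) give $u(0)\ge u(\infty)-Z_+^2NT^2/12$, and likewise for $v$. These lower bounds are uniformly positive because $B$ is compact.

In case (b), Eq. (14) gives $\min(x(0),y(0))\le C$. Suppose that $\phi_N<\min(h_N,\sqrt2h_S)/C$. Then (16) yields $x(0)>C\ge y(0)$ and $\phi_S\ge h_S/C$, so $u(0)<2v(0)$. By (14), $x>y$ for all $k$, including $k=\infty$. The pion is then the heaviest mode, and $g_\pi<g_K,g_\eta$ for $0<k<R$.

On the line $u=2v$ one has $w_K=1/2$ and $w_\eta=2/3$, so there
$$(u-2v)'=3g_\pi-2g_K-g_\eta<0.$$
The trajectory cannot leave the region $u\le2v$. Condition (b) then requires $y(\infty)\ge x(\infty)$, which is a contradiction. The same argument, with the roles of the two condensates exchanged, excludes $\phi_S<\min(h_S,h_N/\sqrt2)/C$.

*Removal of the restrictions.* For large $R$ the minimizer thus has $p(0)=p_h$, and it is the solution of Statement 2 stopped at $k=R$. Choose a sequence $R\to\infty$ along which $\phi$ converges. The exponential bound on $g_b$ is uniform. Therefore the trajectories, the terminal condition and the value of $F$ converge to those of an unrestricted solution.

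Any other configuration with finite $F$ is the limit of its truncations $g_b^R\le g_b$. For these, $F$ converges by dominated convergence, since $k^2\ell(k^2)/2\pi^2\le\gamma_k(g_b^R)\le\max(0,\gamma_k(g_b))$. The limiting solution is therefore a global minimizer. $\square$

## 4. Application to the chiral transition

Because $F$ is minimized, only its explicit parameter dependence contributes to the first derivatives of $\Omega$. Wherever these exist,
$$\phi_{N/S}=-\frac{\partial\Omega}{\partial h_{N/S}},\qquad n_q=-\frac{\partial W}{\partial\mu_q},$$
$$s=-\frac{\partial W}{\partial T}+\sum_bn_b\int\!\frac{d^3k}{(2\pi)^3}\big[(1+\nu_b)\log(1+\nu_b)-\nu_b\log\nu_b\big],$$
where $\nu_b=1/(e^{E_b/T}-1)$. No additional prescription for the pressure is needed.

With pions only, $\kappa_{\pi\pi}=0$ in (12), so $M_\pi$ is independent of $k$. In the variable $\xi=\int_0^udu'/Z_\pi^2(u',v)$, Eq. (7) is the shift $\xi\to\xi+3G_\pi$. The solution takes the closed form
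$$\Omega=V(\xi+3G_\pi,v)-h\cdot\phi+3\big[J(M_\pi^2)-\tfrac12M_\pi^2G_\pi\big],\qquad M_\pi^2=\frac{Z_\pi^2h_N}{\phi_N}>0.\tag{17}$$
For $Z_\pi=1$ this has the familiar large-$N$ structure [7]. By Statement 3(a), Eq. (17) removes the breakdown found in [1] at every temperature and chemical potential, without raising the pion mass.

To compare with mean field, take $Z_\pi$ independent of $\phi_S$ and define $U(\xi)=\min_{\phi_S}(V-h_S\phi_S)$. The mean-field minimum $\xi_0$ minimizes $U(\xi)-h_N\phi_N(\xi)$. The Gaussian minimum $\xi_1$ minimizes $U(\xi+3G_\pi)-h_N\phi_N(\xi)$, with $G_\pi>0$ held at its equilibrium value.

Suppose that the mean-field pion mass squared $2U'(\xi)$ increases strictly for $\xi\ge\xi_0$. This is the sign condition on $\partial M_\pi^2/\partial\phi_N$ noted in [1], with $\phi_S$ allowed to adjust. Adding the two minimality inequalities gives
$$U(\xi_1+3G_\pi)-U(\xi_0+3G_\pi)\le U(\xi_1)-U(\xi_0).$$
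Strict convexity then excludes $\xi_1>\xi_0$. Equality is excluded too, since the two field equations would give $U'(\xi_0+3G_\pi)=U'(\xi_0)$. Hence
$$\phi_N<\phi_N^{\rm MF}.$$
Under this condition, and for any nonzero pion mass, the condensate falls to a prescribed fraction of its vacuum value at a lower temperature than at mean field.

On a first-order line, where $U$ is not convex, the pions act in the opposite direction. Let $Z_\pi=1$, let $\rho_0$ be the value of $\phi_N^2$ at any mean-field minimum, and let $\rho_1=\phi_N^2+3G_\pi$ at the Gaussian minimum. If $\rho_1<\rho_0$, raising $\rho_1$ to $\rho_0$ at fixed $g$ would change $F$ by
$$U(\rho_0)-U(\rho_1)-h_N\Big[\sqrt{\rho_0-3G_\pi}-\sqrt{\rho_1-3G_\pi}\Big]<U(\rho_0)-U(\rho_1)-h_N\big[\sqrt{\rho_0}-\sqrt{\rho_1}\big]\le0.$$
This is impossible, so $\rho_1\ge\rho_0$. On the mean-field coexistence line, the light quark mass $g_F\sqrt{\rho_1}/2$ is therefore at least that of the broken phase. This is consistent with the shift of the CEP to larger $\mu_q$ reported in [1].

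Finally we consider the critical scaling, for any set of included mesons. Let $V$ and $Z_b$ be analytic in the region explored by the solution. The field equations are
$$\mathcal E(\phi;T,\mu_q)\equiv p(\infty)-2\nabla V(q(\infty))=0.$$
By Statement 2, $E_b\ge c_1(1+k)$ with $c_1>0$. The right-hand sides of (7) and (9) are therefore holomorphic in a complex neighborhood of the trajectory whose radius does not depend on $k$. There they are bounded by ${\rm const}\cdot k^2e^{-c_2k}$ with $c_2>0$. By Gronwall's inequality, solutions with nearby complex data stay in this neighborhood and converge uniformly as $k\to\infty$. Hence $\mathcal E$ is analytic.

Consider a CEP near which Statement 3 applies. Suppose that the minimizer there is unique and is an isolated zero of $\mathcal E$, and that $\partial\mathcal E/\partial\phi$ has rank one. Eliminating the noncritical direction at fixed $\mu_q$ leaves one analytic equation for the critical coordinate $\zeta$,
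$$\alpha\,\zeta^n+\beta\,(T-T^{\rm CEP})+\dots=0,\qquad\alpha\ne0,\quad n\ge2.$$
We take the temperature direction to be transverse to the phase boundary, which means $\beta\neq0$.

The bounds in the proof of Statement 3 apply to every minimizer and are locally uniform in $T$. Minimizers therefore converge to the critical one from both sides of $T^{\rm CEP}$. This forces $n$ to be odd, and $|\zeta|\propto|T-T^{\rm CEP}|^{1/n}$. Unless the cubic coefficient also vanishes, which would signal a higher multicritical point, $\delta=3$. The value observed in [1] thus holds in the resummed theory, also with kaons and the $\eta$.

## 5. Conclusion

We showed that constant self-consistent masses cannot reconcile a variational principle with both the pion and kaon Ward identities in the linear sigma model. Ordering the fluctuations in momentum achieves this, and the monotonicity relation (13) excludes tachyonic modes. In the setting of [1], the resulting approximation has an equilibrium solution with a positive pion mass squared throughout the phase diagram. It extends to the whole octet under the conditions of Statement 3.

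Several questions remain. For kaons with field-dependent $Z_b$, Statement 2 applies to every solution, but existence was proved only under the low-temperature condition (c). Scalar and vacuum meson fluctuations are omitted, so the Ising exponents of the true CEP are not reproduced. Beyond one loop the ordering is a choice of resummation, and it does not contain all two-loop diagrams. The numerical evaluation for the parameter sets of [2,3] is left for future work.
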